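\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand*{\C}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\E}{\mathcal E}
\newcommand*{\J}{\mathcal J}
\newcommand*{\Nn}{\mathcal N}
\newcommand*{\Oo}{\mathcal O}
\newcommand*{\V}{\mathcal V}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\let\ph\varphi

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\title[Varieties with finite monodromy group]{On varieties of arbitrary
  dimension with finite monodromy group}
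\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vanishing cycles, monodromy, Noether--Lefschetz theorem, polar
  curve, uniruled variety}

\subjclass{14D05, 14C30, 14N30}

\begin{document}

\begin{abstract}
Combining the Libgober--Wood identity with Zucker's theorem on families
over a curve, we prove that if the hyperplane sections of a smooth
projective variety $X$ of dimension $n\ge4$ have finite monodromy group,
then $K_X+\frac{n-9}{2}H$ is not pseudoeffective. The coefficient is best
possible up to an additive constant. Consequently, for $n\ne5,7$,
\emph{every} projective embedding of a non-uniruled variety has Zariski
dense monodromy and satisfies the Noether--Lefschetz theorem. We also show
that the monodromy group is finite if and only if
$\omega_X(1)\otimes\Sym^{\lfloor n/2\rfloor-1}\Nn$ has no nonzero sections,
where $\Nn$ is the normal bundle.
\end{abstract}

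\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a smooth complex projective variety of
dimension~$n$, not a linear subspace, and let $H$ be the hyperplane class.
Moving a smooth hyperplane section $Y$ produces a group of automorphisms of
the space of vanishing cycles $\Ev(Y)\subset H^{n-1}(Y,\Q)$, the
\emph{monodromy group} of~$X$. By Deligne's theorems, this group is either
finite or Zariski dense in the symplectic or orthogonal group of $\Ev(Y)$.
For odd $n$, the finite case is the one in which all vanishing cycles are
Hodge classes, so that the Noether--Lefschetz theorem fails unless
$\Ev(Y)=0$. Which varieties fall into the finite case?

For surfaces the answer is due to Zak~\cite{Zak73}. For threefolds,
finiteness is equivalent to the equality $H^0(X,\omega_X(1))=0$, and the
threefolds with this property are known from Sommese's adjunction
theory~\cite{Sommese}; all of them are uniruled. Lvovski~\cite{Lvovski} used
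this to list the threefolds with monodromy group $\Z/2\Z$, carrying out a
classification announced in~\cite{Zak91}, and Fedorov~\cite{Fedorov} treated
threefolds with $\dim\Ev(Y)=2$. Lvovski asks for a more conceptual approach
that would work in higher dimensions. Our main result shows that finite
monodromy forces the canonical class to be very negative when the dimension
is large.

\begin{theorem}\label{main}
Suppose that $n\ge4$ and that the monodromy group of $X$ is finite.
\begin{enumerate}
\item If $n$ is odd, then $K_X+\frac{n-9}{2}H$ is not pseudoeffective.
\item If $n$ is even, then $K_X+\frac n2H$ is not pseudoeffective.
\end{enumerate}
If $n\ne5,7$, then $X$ is uniruled. If $n$ is even or $n\ge29$, then $X$ is
covered by lines or conics.
\end{theorem}

The quadratic Veronese image $v_2(Q^n)$ of an odd-dimensional quadric has
finite monodromy and satisfies $K_X+\frac n2H\equiv0$. So the coefficient
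in~(1) cannot be raised to $n/2$. Likewise, $v_2(\PP^n)$ shows that the
coefficient in~(2) cannot be raised to $(n+1)/2$.

\begin{corollary}\label{NL}
Suppose that $X$ is not uniruled, $n\ge4$, and $n\ne5,7$. Then, for every
projective embedding of $X$, one has $\Ev(Y)\ne0$, and the monodromy group is
Zariski dense in the symplectic \textup($n$ even\textup) or orthogonal
\textup($n$ odd\textup) group of $\Ev(Y)$. Every Hodge class on a very
general hyperplane section is the restriction of a Hodge class on~$X$.
\end{corollary}

The earlier results of this kind that we know of, for general varieties of
higher dimension, require extra positivity of $H$. Katz~\cite{Katz}
determines the monodromy for sections by hypersurfaces of degree at
least~$3$, under numerical hypotheses. Dimca and
Saito~\cite[Theorem~6]{DimcaSaito} prove that $\Ev(Y)\ne0$ if $H$ is a sum
of two very ample divisors (three if $X$ is an even-dimensional projective
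space). For zero loci of very ample vector bundles, Spandaw~\cite{Spandaw}
reduces the Noether--Lefschetz theorem to an inequality between Hodge
numbers; we verify the conclusion in a wide range in
Proposition~\ref{bundles}.

Theorem~\ref{main} is a special case of a statement about the Hodge level.
We say that a Hodge structure has \emph{level $\le\ell$} if $h^{p,q}=0$
whenever $|p-q|>\ell$; level $\le-1$ means that it is zero.

\begin{theorem}\label{level}
Suppose that $n\ge3$ and that $\Ev(Y)$ has level $\le\ell$, where
$\ell\ge-1$ is an integer such that $n>3(\ell+1)^2$. Put
$c=3(\ell+1)(\ell+3)$. Then $K_X+\frac{n-c}{2}H$ is not pseudoeffective. If
$n\ge c$, then $X$ is uniruled, and if $n\ge3c+2$, then $X$ is covered by
lines or conics.
\end{theorem}

The idea of the proof is to refine the classical expression for the degree
of the dual variety in terms of Betti numbers by keeping track of Hodge
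types. This attaches distributions of the number $p-q$ to $X$ and to $Y$.
The sum of their second moments is governed by the degree of $K_X$ on the
polar curve of~$X$ (Proposition~\ref{moment}). If the level of $\Ev(Y)$ is
small, so are the moments, and $K_X$ has to be negative on the polar curve.

We prove two more results. The first extends the criterion
$H^0(X,\omega_X(1))=0$ to all dimensions. Let $\Nn$ be the normal bundle of
$X$ in~$\PP^N$.

\begin{theorem}\label{criterion}
For $1\le k\le n/2$ the following assertions are equivalent.
\begin{enumerate}
\item[$(\mathrm A_k)$] $h^{p,q}(\Ev(Y))=0$ for all $p<k$.
\item[$(\mathrm B_k)$] $\chi(X,\Omega^p_X(-a))=0$ whenever $p\ge0$, $a\ge1$,
  and $p+a\le k$.
\item[$(\mathrm C_k)$] $H^0(X,\omega_X(1)\otimes\Sym^{k-1}\Nn)=0$.
\end{enumerate}
For $k=\lfloor n/2\rfloor$ they are equivalent to the finiteness of the
monodromy group.
\end{theorem}

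The second gives the sharp form of Theorem~\ref{main} for varieties of
Picard number one, including the dimensions $5$ and~$7$.

\begin{theorem}\label{rho=1}
Suppose that $n\ge4$, that $X$ has Picard number one, and that its monodromy
group is finite. Then one of the following holds:
\begin{enumerate}
\item $(X,\Oo_X(1))\cong(\PP^n,\Oo(2))$;
\item $n$ is odd and $(X,\Oo_X(1))\cong(Q^n,\Oo(2))$;
\item $\Pic(X)=\Z H$ and $X$ is a Fano variety of index at least $(n+1)/2$.
\end{enumerate}
\end{theorem}

For minimally embedded generalized Grassmannians, Belmans, Galkin, Leung,
Li, Reineke and Xiong~\cite{BGLLRX} showed that the cohomology of $Y$ is of
Hodge--Tate type exactly when the index exceeds $n/2$. By
Theorem~\ref{rho=1}, the necessity of this inequality does not depend on
homogeneity.

We do not obtain a complete list of the varieties with finite monodromy, and
we do not prove that they are uniruled when $n=5$ or~$7$ and the Picard
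number exceeds one. It seems likely that, for odd $n\ge5$, the coefficient
$(n-9)/2$ can be replaced by any number smaller than $n/2$.

\medskip

Section~\ref{sec:survey} collects the known theorems that we use. In
Section~\ref{sec:polar} we compute the second moments and prove
Theorems~\ref{level} and~\ref{main}. Theorems~\ref{criterion}
and~\ref{rho=1} are proved in Sections~\ref{sec:criterion}
and~\ref{sec:rho}. Section~\ref{sec:NL} contains the applications to Hodge
classes.

\section{Notation and conventions}

We work over $\C$, and cohomology has rational coefficients unless a sheaf
is indicated. We write $X_j$ for a general linear section of $X$ of
codimension~$j$, so that $X=X_0\supset X_1=Y\supset X_2\supset\cdots$. For
$1\le j\le n$ we put
\[
\Ev(X_j)=\Coker\bigl(H^{n-j}(X_{j-1})\to H^{n-j}(X_j)\bigr)
\]
and identify this Hodge structure with the orthogonal complement to the
image. For $i\le n$, the primitive part of $H^i(X)$ is denoted by $P^i(X)$.

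To a Hodge structure $V$ we attach the Laurent polynomial
\[
\langle V\rangle=\sum_{p,q}h^{p,q}(V)z^{p-q},
\]
and to a smooth projective variety $Z$ of dimension $m$ the Laurent
polynomial
\[
\ph_Z=\sum_{p,q}(-1)^{p+q}h^{p,q}(Z)z^{2p-m}.
\]
Put $u=z+z^{-1}$. The \emph{second moment} of $g=\sum\alpha_iz^i$ is
$\sigma(g)=\sum i^2\alpha_i$. Since $(i+1)^2+(i-1)^2=2i^2+2$, one has
\begin{equation}\label{eq:sigma-u}
\sigma(ug)=2\sigma(g)+2g(1).
\end{equation}
We say that $g$ has \emph{width $\le w$} if $\alpha_i=0$ for $|i|>w$. If,
moreover, all the $\alpha_i$ are nonnegative, then $\sigma(g)\le w^2g(1)$.

Let $\J$ be the bundle of $1$-jets of $\Oo_X(1)$. It is a quotient of
$\Oo_X^{N+1}$ and an extension of $\Oo_X(1)$ by $\Omega^1_X(1)$. Put
\[
\gamma=c_{n-1}(\J),\qquad d=c_n(\J),\qquad d_1=H\cdot\gamma.
\]
The class $\gamma$ is that of the \emph{polar curve}, the locus of singular
points of the members of a general net of hyperplane sections. The number
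$d$ is the degree of the dual variety $X^*$ if $X^*$ is a hypersurface, and
is zero otherwise.

\section{A survey of some results from Hodge theory and birational
  geometry}\label{sec:survey}

All the statements in this section are known. General references for
Lefschetz pencils are \cite{SGA7} and~\cite{Lamotke}.

\subsection{Finite and infinite monodromy}\label{ss:monodromy}
If $\Ev(Y)\ne0$, the monodromy group acts on it irreducibly.

If $n$ is even, the group is Zariski dense in the symplectic group of
$\Ev(Y)$ \cite[5.10]{WeilI}. Thus it is finite if and only if $\Ev(Y)$ has
level~$\le-1$.

If $n$ is odd, the group is finite if and only if $\Ev(Y)$ has level $\le0$
\cite[Expos\'e~XIX, Proposition~3.4]{SGA7}. Otherwise it is Zariski dense in
the orthogonal group \cite[4.4]{WeilII}.

\subsection{Zucker's theorem}\label{ss:zucker}
Let $j\colon U\hookrightarrow C$ be a nonempty Zariski open subset of a
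smooth projective curve, and let $\V$ be a polarized variation of Hodge
structure of weight $m$ on~$U$, of geometric origin. Then $H^1(C,j_*\V)$
carries a Hodge structure of weight $m+1$ \cite[Theorem~7.12]{Zucker}. Its
filtration $F^p$ is computed by a complex of the form
$F^p\V\to\Omega^1\otimes F^{p-1}\V$, with $L^2$ conditions at the punctures.
Hence, if $\V$ has level $\le\ell$, then $H^1(C,j_*\V)$ has level
$\le\ell+1$.

If $f\colon Z\to C$ is a morphism from a smooth projective variety that is
smooth over~$U$, then the Leray spectral sequence of $f$ degenerates and
$H^1(C,R^mf_*\Q)=H^1(C,j_*j^*R^mf_*\Q)$. The Hodge structure above agrees
with the one that this subquotient inherits from $H^{m+1}(Z)$
\cite[\S15]{Zucker}.

\subsection{The Libgober--Wood identity}
For a smooth projective variety $Z$ of dimension~$m$ one has
$\ph_Z(1)=c_m(Z)$ and, by~\cite{LW},
\begin{equation}\label{eq:LW}
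3\sigma(\ph_Z)=m\,c_m(Z)+2c_1(Z)c_{m-1}(Z).
\end{equation}
For $m=0$ both sides are zero.

\subsection{Pseudoeffectivity and rational curves}\label{ss:psef}
Since $\J$ is globally generated, $D\cdot\gamma\ge0$ for every effective
divisor $D$ \cite[Example~12.1.7]{Fulton}, and hence for every
pseudoeffective class.

By~\cite{BDPP}, a class that is not pseudoeffective is negative on some
covering family of irreducible curves, and $X$ is uniruled if and only if
$K_X$ is not pseudoeffective.

If $C\subset X$ is an irreducible curve with $K_X\cdot C<0$, then through
every point of $C$ there passes a rational curve $R$ such that
\begin{equation}\label{eq:bb}
H\cdot R\le(n+1)\,\frac{H\cdot C}{-K_X\cdot C}.
\end{equation}
This is the optimal form, due to Jovanovic, Lehmann and Riedl~\cite{JLR}, of
the theorem of Miyaoka and Mori, which has $2n$ in place of $n+1$
\cite[Theorem~II.5.8]{Kollar}. We use it only for the assertions about lines
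and conics.

Finally, if $X^*$ has codimension $\delta+1\ge2$, then $X$ is covered by
lines $l$ with $-K_X\cdot l=(n+\delta+2)/2$ \cite[Theorems~2.3
and~2.4]{Ein}.

\section{Hodge numbers and the polar curve}\label{sec:polar}

\subsection{A refinement of the class formula}
The degree of the dual variety equals
$\dim P^n(X)+2\dim\Ev(X_1)+\dim\Ev(X_2)$ (see~\cite{Lamotke}). This suggests
the following definition.

\begin{definition}
For $n\ge2$, put
\[
g_X=\langle P^n(X)\rangle+u\langle\Ev(X_1)\rangle+\langle\Ev(X_2)\rangle.
\]
\end{definition}

The coefficients of $g_X$ are nonnegative.

\begin{lemma}\label{g=phi}
One has $(-1)^ng_X=\ph_X-u\ph_{X_1}+\ph_{X_2}$.
\end{lemma}

\begin{proof}
Put $[m]=(z^m-z^{-m})/(z-z^{-1})$. The Lefschetz decomposition gives
\[
\ph_X=\sum_{i\le n}(-1)^i\langle P^i(X)\rangle[n-i+1].
\]
For $j=1,2$, the weak Lefschetz theorem shows that $P^i(X_j)\cong P^i(X)$
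for $i<n-j$ and that $P^{n-j}(X_j)\cong P^{n-j}(X)\oplus\Ev(X_j)$. Hence
\[
\ph_{X_j}=\sum_{i\le n-j}(-1)^i\langle P^i(X)\rangle[n-j-i+1]
 +(-1)^{n-j}\langle\Ev(X_j)\rangle.
\]
Since $[m+1]-u[m]+[m-1]=0$ and $[0]=0$, all the terms containing $P^i(X)$
with $i<n$ cancel in $\ph_X-u\ph_{X_1}+\ph_{X_2}$. What remains is
$(-1)^ng_X$.
\end{proof}

The next lemma is a consequence of Zucker's theorem and the standard
description of the cohomology of a Lefschetz pencil
\cite[Expos\'e~XVIII]{SGA7}.

\begin{lemma}\label{width}
Suppose that $n\ge2$ and that $\Ev(X_1)$ has level $\le\ell$, where
$\ell\ge-1$. Then $P^n(X)$ and $\Ev(X_2)$ have level $\le\ell+1$. In
particular, $g_X$ has width $\le\ell+1$.
\end{lemma}

\begin{proof}
Let $f\colon\tilde X\to\PP^1$ be a Lefschetz pencil, where $\tilde X$ is the
blowup of $X$ along~$X_2$. Let $j\colon U\hookrightarrow\PP^1$ be the set of
regular values and $Y$ a smooth fiber. Consider the Hodge substructures
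\[
L^2\subset L^1\subset K\subset H^n(\tilde X),
\]
where $K$ is the kernel of the restriction to $Y$, $L^1$ consists of the
classes vanishing on all fibers, and $L^2$ is the image of the Gysin map
from $H^{n-2}(Y)(-1)$. Thus $L^1$ and $L^2$ are the steps of the Leray
filtration. We examine the successive quotients.

The quotient $H^n(\tilde X)/K$ embeds in $H^n(Y)$, and $L^2$ is a quotient of
$H^{n-2}(Y)(-1)$. By the Lefschetz theorems, both $H^n(Y)$ and
$H^{n-2}(Y)(-1)$ are isomorphic to $H^{n-2}(X)(-1)$.

A singular fiber $Y_s$ has a single node, so the specialization map
$H^n(Y_s)\to H^n(Y)$ has kernel of dimension at most one. The image of $K$ in
$H^n(Y_s)$ lies in this kernel. Being a Hodge structure of rank at most one,
this image has level $\le0$. Hence $K/L^1$ has level~$\le0$.

The local system $j^*R^{n-1}f_*\Q$ is the direct sum of a constant system and
the system $\V$ of vanishing cycles. Since $H^1(\PP^1,\Q)=0$, one has
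$L^1/L^2=H^1(\PP^1,j_*\V)$. This has level $\le\ell+1$ by
Section~\ref{ss:zucker}.

Therefore, if $p+q=n$ and $|p-q|>\ell+1$, then
$h^{p,q}(\tilde X)\le2h^{p-1,q-1}(X)$. On the other hand,
\begin{align*}
H^n(\tilde X)&\cong H^n(X)\oplus H^{n-2}(X_2)(-1)\\
&\cong P^n(X)\oplus\Ev(X_2)(-1)\oplus H^{n-2}(X)(-1)^{\oplus2}.
\end{align*}
So $P^n(X)$ and $\Ev(X_2)(-1)$ have no component of type $(p,q)$.
\end{proof}

\subsection{The second moment}
The following identity holds with no assumption on the monodromy.

\begin{proposition}\label{moment}
If $n\ge3$, then $g_X(1)=d$, $g_Y(1)=d_1$, and
\begin{equation}\label{eq:moment}
3\sigma(g_X)+3\sigma(g_Y)=2K_X\cdot\gamma+nd+(n+3)d_1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf c=c(\Omega^1_X)$ be the total Chern class and put $y=H/(1-H)$,
so that $1+y=(1-H)^{-1}$. We write $\int$ for the degree of the
top-dimensional component of a class on~$X$. In the Grothendieck group one
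has $\J=(\Omega^1_X+\Oo_X)\otimes\Oo_X(1)$, whence
\[
c_n(\J)=\sum_i(i+1)H^ic_{n-i}(\Omega^1_X),\qquad
c_{n-1}(\J)=\sum_i\binom{i+2}2H^ic_{n-1-i}(\Omega^1_X).
\]
It follows that
\begin{equation}\label{eq:polar}
d=\int\mathbf c\,(1+y)^2,\quad
d_1=\int\mathbf c\,y(1+y)^2,\quad
K_X\cdot\gamma=\int K_X\,\mathbf c\,(1+y)^3.
\end{equation}

For $0\le j\le3$ put
\[
a_j=\int\mathbf c\,y^j,\qquad b_j=\int(K_X+jH)\,\mathbf c\,y^j,\qquad
\psi_j=(-1)^{n-j}\ph_{X_j}.
\]
The total Chern class of $\Omega^1_{X_j}$ is the restriction of
$\mathbf c\,(1-H)^{-j}$. So, with $m=n-j$, one has $a_j=(-1)^mc_m(X_j)$ and
$b_j=(-1)^mc_1(X_j)c_{m-1}(X_j)$. By~\eqref{eq:LW},
\[
\psi_j(1)=a_j,\qquad 3\sigma(\psi_j)=(n-j)a_j+2b_j.
\]

Lemma~\ref{g=phi}, applied to $X$ and to $Y$, says that
\[
g_X=\psi_0+u\psi_1+\psi_2,\qquad g_Y=\psi_1+u\psi_2+\psi_3.
\]
By~\eqref{eq:polar}, this gives $g_X(1)=a_0+2a_1+a_2=d$ and
$g_Y(1)=a_1+2a_2+a_3=d_1$. By~\eqref{eq:sigma-u}, it also gives
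\begin{equation}\label{eq:sum}
3\sigma(g_X)+3\sigma(g_Y)=\sum_{j=0}^3\binom3j\bigl((n-j)a_j+2b_j\bigr)
 +6(a_1+a_2).
\end{equation}
Now $\sum\binom3ja_j=d+d_1$ and $\sum\binom3jja_j=3d_1$. Since $H(1+y)=y$,
one also has
\[
\sum_{j=0}^3\binom3jb_j=\int K_X\,\mathbf c\,(1+y)^3
 +3\int H\,\mathbf c\,y(1+y)^2=K_X\cdot\gamma+3(a_2+a_3).
\]
Thus the right-hand side of~\eqref{eq:sum} equals
\[
n(d+d_1)-3d_1+2K_X\cdot\gamma+6(a_1+2a_2+a_3),
\]
and the last summand is $6d_1$.
\end{proof}

\begin{note}
For a quartic threefold one finds $g_X=z^3+53z+53z^{-1}+z^{-3}$,
$g_Y=4z^2+28+4z^{-2}$, $d=108$, $d_1=36$, and $K_X\cdot\gamma=-36$. Both
sides of~\eqref{eq:moment} equal~$468$.
\end{note}

\subsection{Negativity of the canonical class}

\begin{proof}[Proof of Theorem~\ref{level}]
Put $t=(n-c)/2$; since $c\ge0$, one has $t\le n/2$. If $X^*$ is not a
hypersurface, then $X$ is covered by lines on which $K_X+tH$ is negative
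(Section~\ref{ss:psef}), and all the assertions hold. So we assume that
$d>0$.

By Lemma~\ref{width}, $g_X$ has width $\le\ell+1$ and $\Ev(X_2)$ has level
$\le\ell+1$. Applying the same lemma to $Y$, we see that $g_Y$ has width
$\le\ell+2$. Both polynomials have nonnegative coefficients, so
Proposition~\ref{moment} yields
\[
2K_X\cdot\gamma+nd+(n+3)d_1\le3(\ell+1)^2d+3(\ell+2)^2d_1.
\]
Since $3(\ell+2)^2-3=c$ and $d_1=H\cdot\gamma$, this reads
\begin{equation}\label{eq:key}
2(K_X+tH)\cdot\gamma\le\bigl(3(\ell+1)^2-n\bigr)d<0.
\end{equation}
Pseudoeffective classes are nonnegative on $\gamma$, so $K_X+tH$ is not
pseudoeffective.

If $n\ge c$, then $t\ge0$. Hence $K_X$ is not pseudoeffective either, and $X$
is uniruled.

Suppose that $n\ge3c+2$. Then $t>0$ and $(n+1)/t\le3$. Through a general
point of $X$ there passes an irreducible curve $C$ with
$-K_X\cdot C>tH\cdot C$. By~\eqref{eq:bb}, through this point there also
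passes a rational curve $R$ with $H\cdot R<(n+1)/t\le3$. Such a curve is a
line or a conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{ss:monodromy}, Theorem~\ref{level} applies with $\ell=0$ and
$c=9$ if $n\ge5$ is odd, and with $\ell=-1$ and $c=0$ if $n$ is even.
\end{proof}

\begin{note}
Theorem~\ref{level} also shows that, for a non-uniruled variety of dimension
$n\ge3$ in any embedding, the level $\ell$ of $\Ev(Y)$ satisfies
$(\ell+2)^2>1+n/3$.
\end{note}

\section{A cohomological criterion}\label{sec:criterion}

Condition $(\mathrm A_k)$ says that $\Ev(Y)$ has level $\le n-1-2k$. Hence
the last assertion of Theorem~\ref{criterion} follows from
Section~\ref{ss:monodromy}. We prove the two equivalences in turn.

\subsection{Euler characteristics of twisted forms}

\begin{lemma}\label{series}
If $n\ge2$ and $s=z^2$, then
\[
(-1)^nz^ng_X=(1-s)^2\sum_{p\ge0,\ a\ge1}(-1)^pa\,
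 \chi(\Omega^p_X(-a))\,s^{p+a-1}.
\]
\end{lemma}

\begin{proof}
Let $K(X)$ be the Grothendieck ring of $X$. In $K(X)[[s]]$ put
\[
\lambda=\sum_p(-s)^p[\Omega^p_X],\qquad x=[\Oo_X(-1)],\qquad
w=\frac{1-x}{1-sx}.
\]
The class of $\Oo_{X_j}$ is $(1-x)^j$. By the conormal sequence,
$\sum(-s)^p[\Omega^p_{X_j}]$ is the restriction of $\lambda(1-sx)^{-j}$.
Hence
\[
z^{n-j}\ph_{X_j}=\sum_p(-s)^p\chi(\Omega^p_{X_j})=\chi(\lambda w^j).
\]
By Lemma~\ref{g=phi},
$(-1)^nz^ng_X=\chi\bigl(\lambda(1-(1+s)w+sw^2)\bigr)$. It remains to note
that
\[
1-(1+s)w+sw^2=(1-w)(1-sw)=\frac{(1-s)^2x}{(1-sx)^2}
=(1-s)^2\sum_{a\ge1}as^{a-1}x^a.\qedhere
\]
\end{proof}

\begin{proposition}\label{A=B}
For $1\le k\le n/2$, conditions $(\mathrm A_k)$ and $(\mathrm B_k)$ are
equivalent.
\end{proposition}

\begin{proof}
If $(\mathrm B_k)$ holds, then $z^ng_X$ is divisible by $s^k$, by
Lemma~\ref{series}. This polynomial is the sum of
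$(1+s)\sum h^{p,q}(\Ev(Y))s^p$ and a polynomial with nonnegative
coefficients. Hence $(\mathrm A_k)$ holds.

We prove the converse by induction on $k$, for all varieties of dimension at
least $2k$; condition $(\mathrm B_0)$ is vacuous. Assume $(\mathrm A_k)$. By
Lemma~\ref{width}, $g_X$ has width $\le n-2k$, so $z^ng_X$ is divisible
by~$s^k$. By the same lemma, $\Ev(X_2)$ has level $\le n-2k$, which is
condition $(\mathrm A_{k-1})$ for~$Y$. So $Y$ satisfies $(\mathrm B_{k-1})$.
The restriction and conormal sequences now give
\[
\chi(\Omega^p_X(-a))-\chi(\Omega^p_X(-a-1))
=\chi(\Omega^p_Y(-a))+\chi(\Omega^{p-1}_Y(-a-1))=0
\]
for $a\ge1$ and $p+a\le k-1$. Thus, for each $p<k$, the number
$e_p=\chi(\Omega^p_X(-a))$ does not depend on $a$ in the range
$1\le a\le k-p$. By Lemma~\ref{series}, divisibility by $s^k$ means that
\[
\sum_{p=0}^m(-1)^p(m+1-p)e_p=0\qquad\text{for }0\le m<k.
\]
This system is triangular, so all the $e_p$ vanish.
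\end{proof}

\subsection{Symmetric powers of the normal bundle}
Put $\Nn_{a,p}=\omega_X(a)\otimes\Sym^p\Nn$.

\begin{lemma}\label{koszul}
For $a\ge1$ and $p\ge0$, the number $h^0(\Nn_{a,p})$ is the sum of
$(-1)^{n+p}\chi(\Omega^p_X(-a))$ and a linear combination of the numbers
$\chi(\Omega^i_X(-b))$ with $i<p$, $b\ge1$, and $i+b\le p+a$.
\end{lemma}

\begin{proof}
Put $\Sigma=\J^\vee(1)$ and $V=\C^{N+1}$. There are exact sequences
\[
0\to\Oo_X\to\Sigma\to T_X\to0,\qquad
0\to\Sigma\to V\otimes\Oo_X(1)\to\Nn\to0.
\]
The Koszul complex of the second one is a left resolution of $\Nn_{a,p}$ with
terms
\[
\mathcal C_i=\Sym^{p-i}V\otimes\Lambda^i\Sigma\otimes\omega_X(b_i),\qquad
b_i=a+p-i\ge1,\quad 0\le i\le p.
\]
By the first one, $\Lambda^i\Sigma\otimes\omega_X$ is an extension of
$\Omega^{n-i}_X$ by $\Omega^{n-i+1}_X$. The Akizuki--Nakano vanishing theorem
therefore gives $H^q(\mathcal C_i)=0$ for $q>i$. Hence $H^q(\Nn_{a,p})=0$ for
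$q>0$, and by Serre duality
\[
h^0(\Nn_{a,p})=(-1)^n\sum_{i=0}^p(-1)^i\binom{N+p-i}N
\bigl(\chi(\Omega^i_X(-b_i))+\chi(\Omega^{i-1}_X(-b_i))\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{B=C}
For $k\ge1$, each of the conditions $(\mathrm B_k)$ and $(\mathrm C_k)$ is
equivalent to the following one:
\begin{equation}\label{eq:triangle}
H^0(X,\Nn_{a,p})=0\quad\text{whenever $p\ge0$, $a\ge1$, and $p+a\le k$.}
\end{equation}
\end{proposition}

\begin{proof}
For $(\mathrm B_k)$ this follows from Lemma~\ref{koszul} by induction on~$p$.
Condition $(\mathrm C_k)$ is the case $(a,p)=(1,k-1)$
of~\eqref{eq:triangle}. Conversely, choose nonzero sections $\nu$ of the
globally generated bundle $\Nn(-1)$ and $\xi$ of $\Oo_X(1)$. Multiplication
by $\nu^{k-1-p}\xi^{k-a-p}$ embeds $\Nn_{a,p}$ in $\Nn_{1,k-1}$, so
$(\mathrm C_k)$ implies~\eqref{eq:triangle}.
\end{proof}

Propositions~\ref{A=B} and~\ref{B=C} together prove Theorem~\ref{criterion}.

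\section{Varieties of Picard number one}\label{sec:rho}

The argument in this section is the familiar one of counting the roots of a
Hilbert polynomial.

\begin{lemma}\label{roots}
Suppose that $n=2k+1\ge5$, that $X$ has Picard number one, and that the
monodromy group is finite. If $K_X\equiv-\tau H$, then $\tau\ge n/2$.
\end{lemma}

\begin{proof}
Put $P(t)=\chi(K_X+tH)$. By Theorem~\ref{criterion}, \eqref{eq:triangle}, and
Kodaira vanishing, $P(1)=\dots=P(k)=0$. By Serre duality,
$P(\tau-t)=-P(t)$. So $P$ vanishes at the points
\begin{equation}\label{eq:roots}
1,\dots,k,\qquad \tau/2,\qquad \tau-1,\dots,\tau-k.
\end{equation}
Assume that $\tau<n/2$. If $\tau$ is a positive integer, then $\tau\le k$ and
$X$ is Fano, so $0=P(\tau)=\chi(\Oo_X)=1$, a contradiction. In all other
cases the $n$ numbers~\eqref{eq:roots} are distinct. Hence they are all the
roots of $P$, and they are simple.

Suppose that $\tau>0$ and $\tau\notin\Z$. Then $X$ is Fano and $H=mA$, where
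$A$ is the ample generator of $\Pic(X)$ and $m\ge2$. Put
$t_0=k-1/m\ge k-1/2$. Since $\tau<k+1/2$ and $k\ge2$, every root other than
$k$ is smaller than~$t_0$. Therefore $P(t_0)<0$. But
$P(t_0)=h^0(K_X+(km-1)A)\ge0$ by Kodaira vanishing, a contradiction.

Suppose that $\tau\le0$. Put $v=t-\tau/2$, and let $c_i$ be the Chern classes
of~$X$. By Riemann--Roch,
\[
\frac{n!}{H^n}P(t)=v^n-\frac{n(n-1)}{24}\,
\frac{(c_1^2-2c_2)H^{n-2}}{H^n}\,v^{n-2}+\cdots.
\]
The same polynomial equals $v\prod_{j=1}^k\bigl(v^2-(j-\tau/2)^2\bigr)$. Here
$K_X$ is either numerically trivial or ample and proportional to~$H$, so
Yau's inequality \cite{Yau} gives $2(n+1)c_2H^{n-2}\ge nc_1^2H^{n-2}$.
Equivalently, $(c_1^2-2c_2)H^{n-2}\le\tau^2H^n/(n+1)$. Comparing the
coefficients of $v^{n-2}$, we obtain
\[
\frac{k\tau^2}4<\sum_{j=1}^k\Bigl(j-\frac\tau2\Bigr)^2
\le\frac{n(n-1)\tau^2}{24(n+1)}\le\frac{k\tau^2}{12},
\]
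a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho=1}]
Write $K_X\equiv-\tau H$. If $n$ is odd, then $\tau\ge n/2$ by
Lemma~\ref{roots}. If $n$ is even, then $\tau>n/2$ by Theorem~\ref{main}.
Thus $X$ is Fano, $\Pic(X)=\Z A$ with $A$ ample, $H=mA$, and the index of $X$
is $m\tau$.

If $m=1$, then $\tau$ is an integer, so $\tau\ge(n+1)/2$ and we are in
case~(3). If $m\ge2$, the index is at least~$n$. By the Kobayashi--Ochiai
theorem~\cite{KO}, $X$ is then $\PP^n$ or $Q^n$, and the inequality
$mn/2\le n+1$ forces $m=2$. For the quadric one has $\tau=n/2$, so $n$ is
odd.
\end{proof}

\begin{note}
Cases (1) and (2) do occur: the hyperplane sections are quadrics and
even-dimensional intersections of two quadrics, respectively. The inequality
in~(3) is not sufficient for finiteness; a cubic fivefold has index~$4$ and
infinite monodromy.

The hypothesis $n\ge4$ is needed. The hyperplane sections of $v_3(\PP^3)$ are
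cubic surfaces, so its monodromy group is the Weyl group of~$E_6$. This
threefold should be added to Table~1 in the version of~\cite{Lvovski} cited
here; the main theorem of that paper is not affected.
\end{note}

\section{Hodge classes on very general sections}\label{sec:NL}

We recall the standard monodromy argument (see~\cite[Chapter~3]{Voisin}).

\begin{lemma}\label{very-general}
If $n$ is odd and the monodromy group is infinite, then $\Ev(Y)$ contains no
nonzero Hodge class for a very general~$Y$.
\end{lemma}

\begin{proof}
For a very general $Y$, a Hodge class in $\Ev(Y)$ remains Hodge under every
parallel transport. So the Hodge classes form a subspace invariant under
monodromy. If it were nonzero, it would be all of $\Ev(Y)$ by irreducibility.
Then $\Ev(Y)$ would have level $\le0$, and the group would be finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{NL}]
The monodromy group is infinite by Theorem~\ref{main}. Hence $\Ev(Y)\ne0$,
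and the group is Zariski dense by Section~\ref{ss:monodromy}.

By the Lefschetz theorems, the restriction $H^i(X)\to H^i(Y)$ is surjective
for $i\ne n-1$, and its cokernel is $\Ev(Y)$ for $i=n-1$. This cokernel has
odd weight if $n$ is even. If $n$ is odd, it has no nonzero Hodge class for a
very general~$Y$, by Lemma~\ref{very-general}. Since polarizable Hodge
structures are semisimple, every Hodge class on $Y$ lifts to a Hodge class
on~$X$.
\end{proof}

Theorem~\ref{main} also gives information about some uniruled varieties, such
as projective bundles. This leads to a Noether--Lefschetz theorem in higher
codimension, which applies in particular to complete intersections of very
ample divisors.

\begin{proposition}\label{bundles}
Let $\E$ be a very ample vector bundle of rank $m\ge1$ on a smooth projective
variety~$Z$. Suppose that $r=\dim Z-m$ is even, $r\ge10$, and $K_Z+c_1(\E)$ is
pseudoeffective. If $S$ is the zero locus of a very general section of $\E$,
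then every Hodge class in $H^r(S)$ is the restriction of a Hodge class
on~$Z$.
\end{proposition}

\begin{proof}
Let $\pi\colon X\to Z$ be the bundle of hyperplanes in the fibers of $\E$,
embedded by the tautological class~$H$. Then $n=r+2m-1$ is odd and
$K_X=\pi^*(K_Z+c_1(\E))-mH$. Hence
\[
K_X+\frac{n-9}2H=\pi^*(K_Z+c_1(\E))+\frac{r-10}2H
\]
is pseudoeffective. By Theorem~\ref{main}, the monodromy group of $X$ is
infinite.

Let $Y$ be the hyperplane section of $X$ given by the section of~$\E$. We
compare $Y$ and $S$ by the usual Cayley trick. The map
$X\setminus Y\to Z\setminus S$ is a fibration into affine spaces of dimension
$m-1$, so
\[
H^n_c(X\setminus Y)\cong H^{r+1}_c(Z\setminus S)(1-m).
\]
Taking the parts of weight $n-1$, we obtain
\[
\Ev(Y)\cong\Coker\bigl(H^r(Z)\to H^r(S)\bigr)(1-m).
\]
The assertion now follows from Lemma~\ref{very-general} and semisimplicity.
\end{proof}

\end{document}
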